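\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sph}{\mathbb{S}^3}
\newcommand{\nks}{\ensuremath{\mathbb{S}^3\times\mathbb{S}^3}}
\newcommand{\metric}[2]{\langle #1,#2\rangle}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\I}{\sqrt{-1}\,}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}

\title[Lagrangian submanifolds of constant curvature in $\nks$]
{Lagrangian submanifolds of constant sectional curvature in the nearly K\"ahler $\nks$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
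\keywords{nearly K\"ahler manifold, Lagrangian submanifold, constant sectional curvature, moving frames}
\subjclass[2020]{primary 53C42; secondary 53D12}

\begin{document}

\begin{abstract}
In this paper, we give a short, self-contained proof of the classification, due to Dioos, Vrancken and Wang, of the Lagrangian submanifolds of constant sectional curvature in the nearly K\"ahler $\nks$. The main step is an argument about the curl of a single vector field, which forces the angle functions to be constant. The immersions are then read off from their Maurer--Cartan forms.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold of an almost Hermitian manifold is Lagrangian when the almost complex structure $J$ carries each tangent space onto the normal space. Such submanifolds have a rich Riemannian geometry when the ambient space is nearly K\"ahler, that is, when the covariant derivative of $J$ is skew-symmetric \cite{gray}. In a strict nearly K\"ahler $6$-manifold, for instance, all of them are minimal \cite{schafer}. By Butruille's theorem \cite{butruille}, the simply connected homogeneous strict nearly K\"ahler $6$-manifolds are $\mathbb{S}^6$, $\nks$, $\mathbb{CP}^3$ and the flag manifold of $\mathbb{C}^3$. Lagrangian submanifolds of constant sectional curvature were studied in $\mathbb{S}^6$ by Ejiri \cite{ejiri}, and Liefsoens and Van der Veken \cite{lv} recently showed that there are none in $\mathbb{CP}^3$. A survey of the subject is \cite{anarella}.

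In $\nks$, the first Lagrangian examples were found by Sch\"afer and Smoczyk \cite{schafer} and by Moroianu and Semmelmann \cite{ms}. The totally geodesic ones were classified by Zhang, Dioos, Hu, Vrancken and Wang \cite{zdhvw}. Dioos, Vrancken and Wang \cite{dvw} introduced three angle functions, discovered a flat torus, and classified the Lagrangian submanifolds of constant sectional curvature. Their theorem enters the classification of Lagrangian submanifolds with constant angles in \cite{bmvv}, and we know of no proof of it other than the original one. That proof first differentiates the Codazzi equation to get linear relations for the second fundamental form. It then rules out non-constant angles by solving a trigonometric system in one generic and two special cases, and integrates two systems of differential equations. The totally geodesic case is quoted from \cite{zdhvw}.

In this paper, we give a shorter proof, which starts from the definition of $J$ and of the metric and quotes no result on Lagrangian submanifolds. In Section~\ref{sec:nks}, we lift an immersion to $\sph\times\sph\times\sph$ and write down the Maurer--Cartan equations. In Section~\ref{sec:lag}, we adapt the lift to the angle functions. Section~\ref{sec:ex} lists the examples together with their lifts. In Section~\ref{sec:csc}, we prove the classification, which reads as follows.

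\begin{theorem}[\cite{dvw}]\label{main}
Every Lagrangian submanifold of constant sectional curvature in the nearly K\"ahler $\nks$ is locally congruent to one of the immersions
\begin{enumerate}
\item $\sph\to\nks\colon u\mapsto(u,1)$,
\item $\sph\to\nks\colon u\mapsto(1,u)$,
\item $\sph\to\nks\colon u\mapsto(u,u)$,
\item $\sph\to\nks\colon u\mapsto(u\qi u^{-1},u\qj u^{-1})$,
\item $\mathbb{R}^3\to\nks\colon(u,v,w)\mapsto(p(u,w),q(u,v))$, where $p$ and $q$ are the tori \eqref{eq:torus} of Example~\ref{ex:torus}.
\end{enumerate}
\end{theorem}

\begin{remark}
The angle functions and the content of Lemma~\ref{lem:frame} are due to \cite{dvw}, and Lemma~\ref{lem:key} is a reformulation of the linear relations found there. The description of $\nks$ as a quotient of $\sph\times\sph\times\sph$ is standard, see \cite{ms,mv}. Moving frames were applied to Lagrangian submanifolds of the flag manifold by Storm \cite{storm} and of $\mathbb{CP}^3$ by Aslan \cite{aslan}. Two steps seem to be new. First, the linear relations follow from the Gauss equation by taking wedge products, with no differentiation, and they can be expressed through one vector field $W$. Second, in the generic case $W$ satisfies both $\metric{W}{\curl W}=|W|^2$ and $\metric{W}{\curl W}=0$. This observation replaces the trigonometric system.
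\end{remark}

\section{The nearly K\"ahler $\nks$ and its structure equations}\label{sec:nks}

We view $\sph$ as the group of unit quaternions and identify $\im\mathbb{H}$ with $\mathbb{R}^3$ by means of the basis $(e_1,e_2,e_3)=(\qi,\qj,\qk)$. Its complexification is $\mathbb{C}^3$, and we put $\zeta=e^{2\pi\sqrt{-1}/3}$. Indices are taken modulo $3$, and \textbf{$(ijk)$ always denotes a cyclic permutation of $(123)$}.

A tangent vector of $\nks$ at $(p,q)$ has the form $Z=(p\alpha,q\beta)$ with $\alpha,\beta\in\im\mathbb{H}$. With the normalization of \cite{bddv,dvw}, the nearly K\"ahler structure is
\begin{equation}\label{eq:Jg}
JZ=\tfrac{1}{\sqrt3}\bigl(p(2\beta-\alpha),\,q(\beta-2\alpha)\bigr),\qquad
g(Z,Z)=\tfrac43\bigl(|\alpha|^2+|\beta|^2-\metric{\alpha}{\beta}\bigr).
\end{equation}
For $b_1,b_2,b_3\in\sph$, the map
\begin{equation}\label{eq:iso}
(p,q)\mapsto(b_1pb_3^{-1},\,b_2qb_3^{-1})
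\end{equation}
conjugates $\alpha$ and $\beta$ by $b_3$, so it preserves $g$ and $J$. All congruences below are of this form.

Let $f=(p,q)\colon M\to\nks$ be an immersion of a connected $3$-manifold. A \emph{lift} of $f$ is a triple of locally defined maps $F_1,F_2,F_3$ into $\sph$ with $p=F_1F_3^{-1}$ and $q=F_2F_3^{-1}$. One lift is $(p,q,1)$, and the others are $(pr,qr,r)$, where $r$ is any map into $\sph$. To a lift we attach the $\mathbb{R}^3$-valued $1$-forms $\phi^a=2F_a^{-1}dF_a$. Two maps $F,H$ from a connected manifold to $\sph$ with $F^{-1}dF=H^{-1}dH$ differ by a constant left factor, since then $d(FH^{-1})=0$. Hence the forms $\phi^a$ determine $f$ up to a congruence \eqref{eq:iso}.

Define an $\mathbb{R}^3$-valued form $\gamma$ and a $\mathbb{C}^3$-valued form $\psi$ by
\begin{equation}\label{eq:fourier}
\gamma=\tfrac13\sum_a\phi^a,\qquad \psi=\tfrac13\sum_a\zeta^a\phi^a,\qquad\text{so that}\qquad
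\phi^a=\gamma+\bar\zeta^a\psi+\zeta^a\bar\psi.
\end{equation}
Lower indices on these forms denote components with respect to $e_1,e_2,e_3$.

\begin{lemma}\label{lem:mc}
The induced metric is $f^*g=3|\psi|^2$, and $f$ is Lagrangian if and only if $\psi(T_xM)$ is orthogonal to $\I\psi(T_xM)$ at every point $x$. Moreover,
\begin{align}
d\gamma_i+\gamma_j\wedge\gamma_k+\psi_j\wedge\bar\psi_k+\bar\psi_j\wedge\psi_k&=0,\label{eq:mc1}\\
d\psi_i+\gamma_j\wedge\psi_k+\psi_j\wedge\gamma_k+\bar\psi_j\wedge\bar\psi_k&=0.\label{eq:mc2}
\end{align}
\end{lemma}

\begin{proof}
We have $\phi^1-\phi^3=2F_3^{-1}(p^{-1}dp)F_3$ and $\phi^2-\phi^3=2F_3^{-1}(q^{-1}dq)F_3$. Thus
\begin{equation}\label{eq:psi}
\psi=\tfrac23F_3^{-1}\bigl(\zeta\,p^{-1}dp+\bar\zeta\,q^{-1}dq\bigr)F_3.
\end{equation}
By \eqref{eq:Jg}, the map $(p\alpha,q\beta)\mapsto\frac23(\zeta\alpha+\bar\zeta\beta)$ is an isometry from the tangent space with the metric $\frac13g$ onto $\mathbb{C}^3$, and it turns $J$ into multiplication by $-\sqrt{-1}$. Since conjugation by $F_3$ is a real rotation, the first two claims follow.

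As $xy-yx=2\,x\times y$ in $\im\mathbb{H}$, the Maurer--Cartan equation of $\sph$ reads $d\phi^a_i+\phi^a_j\wedge\phi^a_k=0$. Substitute \eqref{eq:fourier} and use $\zeta^{2a}=\bar\zeta^a$. The coefficients of $1$ and of $\bar\zeta^a$ give \eqref{eq:mc1} and \eqref{eq:mc2}.
\end{proof}

\section{Lagrangian submanifolds and their angle functions}\label{sec:lag}

Assume from now on that $f$ is Lagrangian. On $M$ we use the rescaled metric $\metric{\cdot}{\cdot}=\frac13f^*g=|\psi|^2$ and its Levi-Civita connection $\nabla$.

Start with the lift $(p,q,1)$. By Lemma~\ref{lem:mc}, $\psi$ maps an orthonormal basis of $T_xM$ to the columns of a unitary matrix $U$. The symmetric unitary matrix $S=UU^T$ does not depend on the basis, is a smooth function on $M$, and satisfies
\begin{equation}\label{eq:S}
\psi(T_xM)=U\mathbb{R}^3=\{y\in\mathbb{C}^3: S\bar y=y\}.
\end{equation}
Because $S\bar S$ is the identity, the real and imaginary parts of $S$ are commuting symmetric matrices. So $S$ has a real orthonormal basis of eigenvectors.

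Let $M_0$ be the open dense set on which the number of distinct eigenvalues of $S$ is locally constant. There the eigenvalues and eigenspaces vary smoothly. Near each point of $M_0$ we can therefore find a smooth map $T$ into $SO(3)$ such that $T^{-1}ST$ is diagonal, with entries $e^{2\sqrt{-1}\theta_i}$ in any order we like. Write $Ty=ryr^{-1}$ with $r$ a smooth map into $\sph$, and pass to the lift $(pr,qr,r)$. By \eqref{eq:psi}, this replaces $\psi$ by $T^{-1}\psi$. By \eqref{eq:S}, we now have
\begin{equation}\label{eq:adapted}
\psi_i=e^{\sqrt{-1}\theta_i}\omega_i,
\end{equation}
where $\omega_1,\omega_2,\omega_3$ is a real orthonormal coframe. We call such a lift \emph{adapted}, and we denote the dual frame by $E_1,E_2,E_3$. The $\theta_i$ are the angle functions of \cite{dvw}. Each of them may be shifted by $\pi$, at the cost of changing the sign of $\omega_i$. We put
\[
\delta_i=\theta_j-\theta_k,\quad c_i=\cos\delta_i,\quad s_i=\sin\delta_i,\quad
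\rho_i=c_i\gamma_i+\tfrac12\omega_i,\quad \sigma_i=s_i\gamma_i,
\]
and note that $\delta_1+\delta_2+\delta_3=0$.

\begin{lemma}\label{lem:frame}
The angles can be chosen so that $\theta_1+\theta_2+\theta_3=0$. With this choice there is a function $m$ such that
\begin{gather}
d\gamma_i+\gamma_j\wedge\gamma_k+2c_i\,\omega_j\wedge\omega_k=0,\label{eq:dgamma}\\
d\omega_i+\rho_j\wedge\omega_k+\omega_j\wedge\rho_k=0,\label{eq:domega}\\
\sigma_i=m\,\omega_i+E_k(\theta_j)\,\omega_j+E_j(\theta_k)\,\omega_k.\label{eq:sigma}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{eq:dgamma} is \eqref{eq:mc1}. Let $\Theta=\theta_1+\theta_2+\theta_3$. Insert \eqref{eq:adapted} into \eqref{eq:mc2}, divide by $e^{\sqrt{-1}\theta_i}$, and separate the real and imaginary parts:
\begin{align*}
d\omega_i+c_j\gamma_j\wedge\omega_k+c_k\,\omega_j\wedge\gamma_k&=-\cos\Theta\;\omega_j\wedge\omega_k,\\
d\theta_i\wedge\omega_i+\sigma_j\wedge\omega_k+\sigma_k\wedge\omega_j&=\sin\Theta\;\omega_j\wedge\omega_k.
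\end{align*}
On $(E_j,E_k)$, the second equation gives $\sigma_j(E_j)-\sigma_k(E_k)=\sin\Theta$. The cyclic sum shows that $\sin\Theta=0$, so we can arrange $\Theta=0$, and $m=\sigma_i(E_i)$ is independent of $i$. On $(E_j,E_i)$ and $(E_k,E_i)$, the same equation gives $\sigma_k(E_i)=E_j(\theta_i)$ and $\sigma_j(E_i)=E_k(\theta_i)$. This proves \eqref{eq:sigma}. With $\Theta=0$, the first equation is \eqref{eq:domega}.
\end{proof}

We always normalize the angles in this way, and we define the cross product on $M$ by $E_i\times E_j=E_k$. Equation \eqref{eq:domega} is Cartan's first structure equation, so
\begin{equation}\label{eq:nabla}
\nabla_XE_i=\rho(X)\times E_i,\qquad\text{where }\rho(X)=\sum_l\rho_l(X)E_l.
\end{equation}
The Gauss equation takes the following form.

\begin{lemma}\label{lem:gauss}
Suppose that $f^*g$ has constant sectional curvature $K$, and define $t_i=2c_i^2+\frac14-3K$. Then
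\begin{equation}\label{eq:gauss}
\sigma_j\wedge\sigma_k+\sigma_i\wedge d\delta_i=t_i\,\omega_j\wedge\omega_k.
\end{equation}
\end{lemma}

\begin{proof}
The rescaled metric has curvature tensor $R(X,Y)Z=-3K(X\times Y)\times Z$. By \eqref{eq:nabla}, this means that $d\rho_i+\rho_j\wedge\rho_k=-3K\,\omega_j\wedge\omega_k$. On the other hand, \eqref{eq:dgamma} and \eqref{eq:domega} give
\[
d\rho_i+\rho_j\wedge\rho_k=\sigma_i\wedge d\delta_i+(c_jc_k-c_i)\,\gamma_j\wedge\gamma_k-\bigl(2c_i^2+\tfrac14\bigr)\,\omega_j\wedge\omega_k.
\]
It remains to note that $c_i=\cos(\delta_j+\delta_k)=c_jc_k-s_js_k$.
\end{proof}

\section{Examples of constant sectional curvature}\label{sec:ex}

In this section we give a lift of each immersion in Theorem~\ref{main}. In every case, Lemma~\ref{lem:mc} shows that the immersion is Lagrangian and gives its metric.

\begin{example}[\cite{schafer}]\label{ex:spheres}
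The immersions (1), (2) and (3) have the lifts $(u,1,1)$, $(1,u,1)$ and $(u,u,1)$. For these, $\psi$ is $\frac23u^{-1}du$ multiplied by $\zeta$, $\bar\zeta$ and $-1$ respectively. They are round spheres of radius $\frac{2}{\sqrt3}$.
\end{example}

\begin{example}[\cite{ms}]\label{ex:big}
Take $F_a=ve_a^{-1}$ with $v\in\sph$, so that $f=(v\qj v^{-1},-v\qi v^{-1})$. Conjugation by $e^{\pi\qk/4}$ sends $(\qi,\qj)$ to $(\qj,-\qi)$. Hence, in the parameter $u=ve^{\pi\qk/4}$, this is the immersion (4). With $\mu=v^{-1}dv$ we have $\phi^a=2e_a\mu e_a^{-1}$ and $\psi_i=\frac43\zeta^i\mu_i$. So $f$ immerses a round sphere of radius $\frac{4}{\sqrt3}$.
\end{example}

\begin{example}[\cite{dvw}]\label{ex:torus}
Take $F_a=e^{x_ae_a}$ with $(x_1,x_2,x_3)\in\mathbb{R}^3$, so that $f=(e^{x_1\qi}e^{-x_3\qk},e^{x_2\qj}e^{-x_3\qk})$. Here $\psi_i=\frac23\zeta^i\,dx_i$, and $f$ is flat. Apply the congruence \eqref{eq:iso} with $b_1=b_3=e^{-\pi\qi/4}$ and $b_2=e^{-\pi\qj/4}b_3$. Conjugation by $b_3$ sends $(\qi,\qj,\qk)$ to $(\qi,-\qk,\qj)$, and conjugation by $e^{-\pi\qj/4}$ sends $-\qk$ to $\qi$. Writing $(x_1,x_2,x_3)=(\tilde w,\tilde v,-\tilde u)$ and $(\tilde u,\tilde v,\tilde w)=\frac{\sqrt3}{2}(u,v,w)$, we obtain
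\begin{equation}\label{eq:torus}
p(u,w)=e^{\tilde w\qi}e^{\tilde u\qj},\qquad q(u,v)=e^{\tilde v\qi}e^{(\tilde u-\pi/4)\qj}.
\end{equation}
In the basis $1,\qi,\qj,\qk$ these are the tori of \cite[Example 4.8]{dvw}:
\begin{align*}
p&=(\cos\tilde u\cos\tilde w,\ \cos\tilde u\sin\tilde w,\ \sin\tilde u\cos\tilde w,\ \sin\tilde u\sin\tilde w),\\
q&=\tfrac{1}{\sqrt2}\bigl(\cos\tilde v\,(\sin\tilde u+\cos\tilde u),\ \sin\tilde v\,(\sin\tilde u+\cos\tilde u),\\
&\qquad\qquad\cos\tilde v\,(\sin\tilde u-\cos\tilde u),\ \sin\tilde v\,(\sin\tilde u-\cos\tilde u)\bigr).
\end{align*}
\end{example}

\section{The classification}\label{sec:csc}

Let $f^*g$ have constant sectional curvature $K$. On the domain of an adapted lift, we introduce the $1$-form
\[
\eta=-\tfrac12\,(t_1\,d\theta_1+t_2\,d\theta_2+t_3\,d\theta_3)
\]
and its dual vector field $W=\sum_lW_lE_l$. The following algebraic consequence of the Gauss equation is the key lemma.

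\begin{lemma}\label{lem:key}
We have $(t_j-t_k)\,\sigma_i=W_j\,\omega_k-W_k\,\omega_j$.
\end{lemma}

\begin{proof}
Let $\Omega_i=\sigma_j\wedge\sigma_k+\sigma_i\wedge d\delta_i$ be the left-hand side of \eqref{eq:gauss}. Directly from this definition,
\begin{gather*}
\sigma_i\wedge\Omega_i=\sigma_1\wedge\sigma_2\wedge\sigma_3,\\
d\delta_i\wedge\Omega_i+\sigma_j\wedge\Omega_k-\sigma_k\wedge\Omega_j=\sigma_j\wedge\sigma_k\wedge d(\delta_1+\delta_2+\delta_3)=0.
\end{gather*}
Now replace each $\Omega_l$ by the right-hand side of \eqref{eq:gauss} and use \eqref{eq:sigma}. The first identity says that $mt_i$ is independent of $i$, so $(t_j-t_k)m=0$. The second becomes $t_iE_i(\theta_j-\theta_k)+t_kE_i(\theta_k)-t_jE_i(\theta_j)=0$, that is,
\[
(t_i-t_j)E_i(\theta_j)=(t_i-t_k)E_i(\theta_k).
\]
Since $\sum_l\theta_l=0$, the two sides add up to $\sum_l(t_i-t_l)E_i(\theta_l)=2W_i$. Hence each of them equals $W_i$. Multiplying \eqref{eq:sigma} by $t_j-t_k$ gives the lemma.
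\end{proof}

\begin{proposition}\label{prop:equal}
At every point of $M_0$ we have $t_1=t_2=t_3$.
\end{proposition}

\begin{proof}
Suppose not. Then there is a connected open set, carrying an adapted lift, on which each difference $t_j-t_k$ vanishes either everywhere or nowhere, and not all three vanish. Up to a cyclic permutation of the indices, there are two cases.

\medskip
\textbf{Case 1: $t_1,t_2,t_3$ are distinct.}
No $s_i$ vanishes, because $s_i=0$ would give $\delta_j\equiv-\delta_k$ modulo $\pi$ and hence $t_j=t_k$. By Lemma~\ref{lem:key}, $\gamma_i$ is therefore a nowhere zero multiple of the form $X\mapsto\metric{X}{W\times E_i}$. In particular,
\[
\gamma_i(W)=\gamma_i(E_i)=0\qquad\text{for all }i.
\]
This has two consequences. First, $\rho(W)=\frac12W$, so $\nabla_WE_i=\frac12W\times E_i$ by \eqref{eq:nabla}. Second, $\gamma_j\wedge\gamma_k$ and $\omega_j\wedge\omega_k$ both vanish on $(W,E_i)$, so \eqref{eq:dgamma} gives $\gamma_i([W,E_i])=-d\gamma_i(W,E_i)=0$. Thus $[W,E_i]$ is orthogonal to $W\times E_i$. Summing over $i$, we get
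\[
0=\sum_i\bigl\langle\tfrac12W\times E_i-\nabla_{E_i}W,\ W\times E_i\bigr\rangle=|W|^2-\metric{W}{\curl W},
\]
where $\curl W=\sum_iE_i\times\nabla_{E_i}W$. Equivalently,
\[
\eta\wedge d\eta=|W|^2\,\omega_1\wedge\omega_2\wedge\omega_3.
\]
But the $t_l$ and $\theta_3$ are functions of $\theta_1$ and $\theta_2$ alone. So $\eta$ is the pull-back of a $1$-form on $\mathbb{R}^2$, and $\eta\wedge d\eta=0$. Hence $W=0$. Lemma~\ref{lem:key} now gives $\sigma_1=\sigma_2=\sigma_3=0$, and \eqref{eq:gauss} gives $t_1=t_2=t_3=0$, a contradiction.

\medskip
\textbf{Case 2: $t_1=t_2\neq t_3$.}
Lemma~\ref{lem:key} gives $W_1=W_2=0$, and then $\sigma_1=\kappa\,\omega_2$ and $\sigma_2=\kappa\,\omega_1$ with $\kappa=W_3/(t_3-t_1)$. By \eqref{eq:sigma}, $E_3(\theta_1)=E_3(\theta_2)=\kappa$, so $E_3(\delta_1)=3\kappa$ and $E_3(\delta_2)=-3\kappa$. Equation \eqref{eq:gauss}, for $i=1$ on $(E_2,E_3)$ and for $i=3$ on $(E_1,E_2)$, shows that
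\begin{equation}\label{eq:case2}
t_1=3\kappa^2,\qquad\text{and}\qquad t_3=-\kappa^2\ \text{ if $\delta_3$ is constant.}
\end{equation}
Since $0=t_1-t_2=2\sin\delta_3\sin(\delta_1-\delta_2)$, we may shrink the open set so that $\delta_3$ or $\delta_1-\delta_2$ is constant. In the first case $\kappa^2=-t_3$ is constant, and in the second case $6\kappa=E_3(\delta_1-\delta_2)=0$. Either way, $t_1=t_2=3\kappa^2$ is constant. Hence $\delta_1$, $\delta_2$ and $\delta_3$ are all constant, and $3\kappa=E_3(\delta_1)=0$. Now \eqref{eq:case2} gives $t_1=t_3=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $M$ is connected. On $M_0$, the eigenvalues $z_i=e^{2\sqrt{-1}\theta_i}$ of $S$ satisfy $z_1z_2z_3=1$ and $|z_j-z_k|^2=4-4c_i^2$. By Proposition~\ref{prop:equal}, their three mutual distances are equal. So either they all equal one cube root of unity, or they are $1,\zeta,\zeta^2$ in some order. The characteristic polynomial of $S$ is thus continuous on $M$ and takes at most four values on the dense set $M_0$. It is therefore constant, and $M_0=M$.

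\medskip
\textbf{Case A: the eigenvalues coincide.}
Then $S$ is $\zeta^{2a}$ times the identity for some $a$. By \eqref{eq:S}, for the lift $(p,q,1)$ the form
\[
\bar\zeta^a\psi=\tfrac13\bigl(\phi^a+\zeta\phi^{a+1}+\bar\zeta\phi^{a+2}\bigr)
\]
is real, which means that $\phi^{a+1}=\phi^{a+2}$. So one of $q$, $p$ and $pq^{-1}$ is constant. After a congruence, $f$ is $(p,1)$, $(1,q)$ or $(p,p)$. As $f$ is an immersion, the non-constant component is a local diffeomorphism onto an open part of $\sph$. We obtain the immersions (1), (2) and (3).

\medskip
\textbf{Case B: the eigenvalues are $1,\zeta,\zeta^2$.}
Near any point, choose an adapted lift with $(\theta_1,\theta_2,\theta_3)=(\frac{2\pi}{3},-\frac{2\pi}{3},0)$. Then $\psi_i=\zeta^i\omega_i$, $c_i=-\frac12$ and $s_i=-\frac{\sqrt3}{2}$. By \eqref{eq:sigma}, $\gamma_i=\lambda\omega_i$ with $\lambda=-\frac{2}{\sqrt3}m$. By \eqref{eq:gauss}, $m^2=\frac34-3K$, so $\lambda$ is constant. Equations \eqref{eq:domega} and \eqref{eq:dgamma} become
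\[
d\omega_i=(\lambda-1)\,\omega_j\wedge\omega_k,\qquad \lambda(\lambda-1)+\lambda^2-1=0.
\]
Hence $\lambda=-\frac12$ or $\lambda=1$. With $\omega=\sum_l\omega_le_l$, formula \eqref{eq:fourier} reads
\[
\phi^a=(\lambda-1)\,\omega+3\,\omega_ae_a.
\]

If $\lambda=-\frac12$, then $\phi^a=\frac32e_a\omega e_a^{-1}$. The three maps $v=F_ae_a$ then all satisfy $v^{-1}dv=\frac34\omega$. So they are local diffeomorphisms, and they agree up to constant left factors. After a congruence, $F_a=ve_a^{-1}$ for a single $v$. By Example~\ref{ex:big}, this is the immersion (4).

If $\lambda=1$, then the $\omega_a$ are closed, and $\frac32\omega_a=dx_a$ for local coordinates $x_1,x_2,x_3$. Thus $F_a^{-1}dF_a=e_a\,dx_a$, and after a congruence $F_a=e^{x_ae_a}$. By Example~\ref{ex:torus}, this is congruent to the immersion (5).
\end{proof}

\end{document}
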